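\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bydef}{\stackrel{\textnormal{\tiny def}}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\1}{\mathbf{1}}

\title{A short proof of the a priori bootstrap validation theorem\\ for nonlinear ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Breden and Lessard that validates a piecewise polynomial approximation to the solution of a nonlinear Cauchy problem, including all of its explicit bounds. We join the approximation to the exact solution by a path, and a first order Taylor expansion shows that the path stays in the validation ball. No contraction estimate is needed. The two interpolation estimates derived in the original appendix are replaced by a single count of sign changes. Our bounds are never larger than the original ones. As a complement, we prove without a computer that the ABC flow with $B=C=1$ has a ballistic orbit for every $A>0$.
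\end{abstract}

\begin{center}
{\bf\small Key words}\\
{\small A posteriori validation $\cdot$ A priori bootstrap $\cdot$ Continuity method\\
Chebyshev interpolation $\cdot$ ABC flows}
\end{center}

\section{Introduction}
\label{sec:intro}

This paper revisits the method of Breden and Lessard~\cite{BL} for enclosing solutions of nonlinear ordinary differential equations (ODEs). Their \emph{a priori bootstrap} rewrites the equation by means of Taylor's formula of order $p$, and the result is discretized by piecewise interpolation at Chebyshev points. Their main result consists of Theorem~3.5 and Proposition~4.11 of~\cite{BL}: if finitely many explicit \emph{radii polynomials} are negative, then the exact solution lies in a prescribed ball around the numerical one. Our aim is to prove this result with less work.

The original proof has four parts. The bootstrapped equation is shown to be equivalent to the ODE. A Newton-like operator with the right fixed points is built on a Banach space, and a contraction criterion is invoked. The Fr\'echet derivative of this operator is split and estimated over a whole ball. Finally, two interpolation inequalities are proved separately, the second one through Lagrange bases, barycentric weights and sums of powers of cosines. The contraction criterion goes back to~\cite{Ya,DLM}, and it remains the standard route: see~\cite{HT} for a concise recent proof, \cite{WMG} for a formalization, and~\cite{BB} for an integrator that avoids large approximate inverses. The criterion itself takes only a few lines. The length lies in the other three parts.

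We shorten the argument with two observations. The first is that, for a Cauchy problem, classical ODE theory already supplies solutions, so the only task is to locate them. When the residual of the approximation is turned off gradually, the corresponding solution moves continuously, and it suffices to show that it never reaches the boundary of the ball. The explicit theorem then needs no Newton-like operator, no estimate of a derivative over a ball and no injectivity assumption. The second observation is that the interpolation error at a point is at most the distance from a difference quotient to the polynomials of lower degree. This treats all orders of regularity at once, with no sums to evaluate.

The tools are classical. Our path is the Newton homotopy (see~\cite{OR}), and confining a homotopy by an a priori bound is the principle of Leray and Schauder~\cite{LS}, although here the intermediate value theorem is enough. Verification methods based on Schauder's theorem also estimate remainders instead of derivatives~\cite{NPW}. The count of sign changes is de la Vall\'ee Poussin's (see~\cite{Ch}), and other interpolation estimates for functions of limited regularity can be found in~\cite{Xi}. The bootstrapped equation, the norm and the shape of the bounds are taken from~\cite{BL}, but we use no result of that paper.

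After rescaling the time interval $[0,\tau]$, the problem under study is
\begin{equation}
\label{eq:IVP}
u'(t)=\tau\phi(u(t)),\quad t\in[0,1],\qquad u(0)=u_0,
\end{equation}
where $\phi:\R^n\to\R^n$, $u_0\in\R^n$ and $\tau>0$. This is the setting in which the theorem of~\cite{BL} is stated. The adaptations to boundary value problems sketched in the examples of~\cite{BL} are not covered by our path argument.

We proceed as follows. Section~\ref{sec:reformulation} recalls the bootstrap. Section~\ref{sec:framework} introduces the interpolation and the path, and proves the theorem for unspecified bounds. Section~\ref{sec:bounds} proves it with explicit bounds, which are compared with the original ones in Section~\ref{sec:comparison}. Section~\ref{sec:ABC}, on ABC flows, is independent of the rest. The interpolation estimate is proved in the Appendix.

\section{Reformulation of the Cauchy problem}
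\label{sec:reformulation}

Absolute values, maxima and inequalities of vectors and matrices are taken entry by entry, and $\1$ is a vector of ones. Fix $p\geq1$ and set
\[
\phi^{[0]}(a)\bydef a,\qquad \phi^{[q+1]}(a)\bydef D\phi^{[q]}(a)\phi(a).
\]
We assume that $\phi^{[1]},\dots,\phi^{[p]}$ are $C^1$, as is implicit in the bounds of~\cite{BL}. This holds whenever $\phi$ is $C^p$.

Fix a mesh $0=t_0<\dots<t_m=1$, with $I_j\bydef[t_j,t_{j+1}]$ and $h_j\bydef t_{j+1}-t_j$. Let $\X\bydef\prod_jC^0(I_j,\R^n)$, with the supremum norm. An element of $\X$ has two values $u(t_j^\pm)$ at each interior mesh point. For a family $(f_q)_{0\leq q\leq p}$ in $\X$ and $t\in I_j$, put
\begin{equation}
\label{eq:K}
K(f_q)(t)\bydef\sum_{q=0}^{p-1}\frac{\tau^q(t-t_j)^q}{q!}f_q(t_j^-)
+\tau^p\int_{t_j}^t\frac{(t-s)^{p-1}}{(p-1)!}f_p(s)\,ds.
\end{equation}
The bootstrapped equation of~\cite{BL} is $G(u)=0$, where
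\[
G(u)\bydef K\big(\phi^{[q]}(u)\big)-u.
\]
At $t_0^-$, the argument of $G$ is given the value $u_0$. Accordingly, increments of that argument are given the value $0$ there.

\begin{lemma}
\label{lem:G}
Every zero of $G$ solves~\eqref{eq:IVP}. Moreover, if $\phi^{[1]},\dots,\phi^{[p]}$ are replaced by any globally Lipschitz maps, then $G:\X\to\X$ becomes a bijection with continuous inverse.
\end{lemma}

\begin{proof}
By Taylor's formula, $G(u)=w$ holds if and only if $v=u+w$ solves, on each $I_j$, the Cauchy problem
\[
v^{(p)}=\tau^p\phi^{[p]}(v-w),\qquad v^{(q)}(t_j^+)=\tau^q\phi^{[q]}(u(t_j^-)),\quad 0\leq q<p.
\]
The data on $I_j$ are determined by the solution on $I_{j-1}$, or by $u_0$ if $j=0$. For globally Lipschitz maps, the Cauchy--Lipschitz theorem solves these problems uniquely, one after the other, and Gronwall's lemma gives continuity with respect to $w$.

For the original maps, the maximal solution of~\eqref{eq:IVP} satisfies $u^{(q)}=\tau^q\phi^{[q]}(u)$ for $q\leq p$, so it solves the same problems with $w=0$. By local uniqueness, it agrees with a given zero of $G$ for as long as it exists. It is therefore bounded, and hence defined on all of $[0,1]$.
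\end{proof}

\section{General framework for the validation}
\label{sec:framework}

\subsection{Preliminaries}

Fix $k\geq1$. The \emph{nodes} of $I_j$ are the Chebyshev points
\[
t_{j,l}\bydef t_j+\frac{h_j}{2}\Big(1-\cos\frac{l\pi}{k}\Big),\qquad 0\leq l\leq k,
\]
which include both endpoints. Let $S\subset\X$ be the space of piecewise polynomials of degree at most $k$, let $\Pi:\X\to S$ be interpolation at the nodes, and let $\Pi_\infty\bydef I-\Pi$. The operator norm of $\Pi$ is the Lebesgue constant $\Lambda_k$. We identify $S$ with $\R^{nm(k+1)}$ through nodal values. In particular, $|\Pi e|$ always denotes the vector of absolute nodal values of $e$.

\begin{proposition}
\label{prop:interp}
Let $1\leq\nu\leq k+1$. Put $c_1\bydef\frac12$, and $c_\nu\bydef\frac{1}{\nu!\,4^{\nu-1}}$ for $\nu\geq2$. If $u$ is $C^\nu$ on $I_j$, then
\begin{equation}
\label{eq:interp}
\max_{I_j}|\Pi_\infty u|\leq c_\nu\,h_j^\nu\max_{I_j}|u^{(\nu)}|.
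\end{equation}
\end{proposition}

Now fix an approximation $\bar u\in S$, any linear map $\A:S\to S$, and $r,r_\infty>0$. Define
\[
\|e\|\bydef\max\Big(\max_{j,l}\|e(t_{j,l})\|_\infty,\ \frac{\|\Pi_\infty e\|_\infty}{r_\infty}\Big),
\qquad \B\bydef\{e\in\X:\|e\|\leq r\}.
\]
This norm is equivalent to the supremum norm. With $R\bydef(\Lambda_k+r_\infty)r$, every $e\in\B$ satisfies
\begin{equation}
\label{eq:ball}
|e(t_j^-)|\leq r\1,\qquad |\Pi_\infty e(t)|\leq r_\infty r\1,\qquad |e(t)|\leq R\1 .
\end{equation}

\subsection{A path to the exact solution}

\begin{lemma}
\label{lem:path}
Assume that $\|e\|<r$ whenever $e\in\B$ and $\lambda\in[0,1]$ satisfy
\begin{equation}
\label{eq:path}
G(\bar u+e)=(1-\lambda)G(\bar u).
\end{equation}
Then $G$ has exactly one zero in $\bar u+\B$, and this zero solves~\eqref{eq:IVP}.
\end{lemma}

\begin{proof}
The point $u_0$ and the values of all functions in $\bar u+\B$ lie in a bounded set. Multiply $\phi^{[1]},\dots,\phi^{[p]}$ by a smooth compactly supported function equal to $1$ on that set. The resulting map $\tilde G$ equals $G$ on $\bar u+\B$, and has a continuous inverse by Lemma~\ref{lem:G}. The continuous path
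\[
e_\lambda\bydef\tilde G^{-1}\big((1-\lambda)G(\bar u)\big)-\bar u
\]
starts at $e_0=0$, and by assumption its norm never equals $r$. Hence $\|e_1\|<r$ and $G(\bar u+e_1)=0$. This zero is unique in $\bar u+\B$ because $\tilde G$ is injective, and it solves~\eqref{eq:IVP} by Lemma~\ref{lem:G}.
\end{proof}

Theorem~3.5 of~\cite{BL}, in which the bounds are left unspecified, follows at once. The operator $T$ is needed only to state it, and will not appear again.

\begin{theorem}
\label{th:abstract}
Let $T(u)\bydef u-(\A\Pi-\Pi_\infty)G(u)$ and $y\bydef T(\bar u)-\bar u$. Suppose that $Y,Z\in\R^{nm(k+1)}$ and $Y_\infty,Z_\infty\in\R^n$ satisfy
\[
|\Pi y|\leq Y,\qquad|\Pi_\infty y(t)|\leq Y_\infty,\qquad|\Pi z|\leq Z,\qquad|\Pi_\infty z(t)|\leq Z_\infty
\]
for all $t$ and all $z=DT(\bar u+u_1)u_2$ with $u_1,u_2\in\B$. If
\begin{equation}
\label{eq:radii}
Y+Z<r\1\qquad\text{and}\qquad Y_\infty+Z_\infty<r_\infty r\1,
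\end{equation}
then $G$ has exactly one zero in $\bar u+\B$.
\end{theorem}

\begin{proof}
For $e\in\B$, equation~\eqref{eq:path} gives $e=\lambda y+T(\bar u+e)-T(\bar u)$. By the mean value theorem, $|\Pi e|\leq Y+Z$ and $|\Pi_\infty e(t)|\leq Y_\infty+Z_\infty$. Thus $\|e\|<r$, and Lemma~\ref{lem:path} applies.
\end{proof}

\section{Explicit bounds}
\label{sec:bounds}

\subsection{The formulas}

Expanding each $\phi^{[q]}$ to first order gives the identity
\begin{equation}
\label{eq:expansion}
G(\bar u+e)=G(\bar u)-e+Le+N(e),
\end{equation}
where $Le\bydef K\big(D\phi^{[q]}(\bar u)e\big)$, $N(e)\bydef K\big(N_q(\bar u,e)\big)$ and
\[
N_q(a,v)\bydef\phi^{[q]}(a+v)-\phi^{[q]}(a)-D\phi^{[q]}(a)v.
\]
Note that $N_0=0$. The matrix $\A^\dag\bydef\Pi(L-I)|_S$ is the Jacobian of $\Pi G|_S$ at $\bar u$. In practice $\A$ approximates its inverse. Set
\[
\sigma_{j,l}\bydef\tau(t_{j,l}-t_j),\qquad
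M(t)\bydef|D\phi^{[p]}(\bar u(t))|\1,\qquad
\omega_q(t,\varepsilon)\bydef\max_{|v|\leq\varepsilon\1}|N_q(\bar u(t),v)|.
\]
As in Section~4 of~\cite{BL}, we now take $p\leq k+1$. Let $\gamma$ be any constant for which~\eqref{eq:interp} holds with $\nu=p$, for instance $\gamma=c_p$. Define
\begin{align*}
\rho_{j,l}&\bydef r_\infty r\,\frac{\sigma_{j,l}^p}{p!}\max_{t\in I_j}M(t),\\
\varrho_{j,l}&\bydef\sum_{q=1}^{p-1}\frac{\sigma_{j,l}^q}{q!}\,\omega_q(t_j^-,r)
+\frac{\sigma_{j,l}^p}{p!}\max_{t\in I_j}\omega_p(t,R),
\end{align*}
and
\begin{equation}
\label{eq:bounds}
\begin{aligned}
Y&\bydef|\A\Pi G(\bar u)|,&
Z&\bydef r\,|I-\A\A^\dag|\1+|\A|(\rho+\varrho),\\
Y_\infty&\bydef\max_t|\Pi_\infty G(\bar u)(t)|,\quad&
Z_\infty&\bydef\gamma\max_j\max_{t\in I_j}\,(\tau h_j)^p\big(RM(t)+\omega_p(t,R)\big).
\end{aligned}
\end{equation}

\subsection{The validation theorem}

\begin{theorem}
\label{th:main}
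If the quantities~\eqref{eq:bounds}, or any upper bounds for them, satisfy~\eqref{eq:radii}, then the solution of~\eqref{eq:IVP} exists on $[0,1]$, belongs to $\bar u+\B$, and is the only zero of $G$ in that set.
\end{theorem}

\begin{proof}
Let $e\in\B$ and $\lambda\in[0,1]$ satisfy~\eqref{eq:path}. By~\eqref{eq:expansion},
\begin{equation}
\label{eq:error}
e=\lambda G(\bar u)+Le+N(e).
\end{equation}
Applying $\Pi$ gives $\A^\dag\Pi e=-\Pi\big(\lambda G(\bar u)+L\Pi_\infty e+N(e)\big)$, and therefore
\[
\Pi e=(I-\A\A^\dag)\Pi e-\lambda\A\Pi G(\bar u)-\A\big(\Pi L\Pi_\infty e+\Pi N(e)\big).
\]
At $t=t_{j,l}$, the integral term of~\eqref{eq:K} has a nonnegative kernel of mass $\sigma_{j,l}^p/p!$. Also, $\Pi_\infty e$ vanishes at every $t_j^-$. So~\eqref{eq:ball} gives $|\Pi L\Pi_\infty e|\leq\rho$ and $|\Pi N(e)|\leq\varrho$, whence
\[
|\Pi e|\leq Y+Z<r\1.
\]
Next, on each $I_j$ the $p$-th derivative of $Le+N(e)$ is $\tau^p\big(D\phi^{[p]}(\bar u)e+N_p(\bar u,e)\big)$. Its absolute value is at most $\tau^p\big(RM(t)+\omega_p(t,R)\big)$. Applying $\Pi_\infty$ to~\eqref{eq:error} and using~\eqref{eq:interp}, we get
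\[
|\Pi_\infty e(t)|\leq Y_\infty+Z_\infty<r_\infty r\1 .
\]
Thus $\|e\|<r$, and Lemma~\ref{lem:path} concludes the proof.
\end{proof}

\section{About the size of the bounds}
\label{sec:comparison}

We check that each quantity in~\eqref{eq:bounds} is at most its counterpart in~\cite{BL}. The terms $Y$, $r|I-\A\A^\dag|\1$ and $|\A|\rho$ are exactly the bounds $Y$, $Z_0$ and $Z_1$ of Propositions~4.1, 4.5 and~4.6 there. Three items remain.

\medskip
\noindent\emph{The bound $Y_\infty$.} On $I_j$, the derivative of order $k+1$ of $\bar u$ vanishes. If $\phi^{[p]}$ is $C^{k+1-p}$, then~\eqref{eq:interp} with $\nu=k+1$, applied to $G(\bar u)$, gives
\[
Y_\infty\leq\frac{\tau^p}{(k+1)!\,4^k}\max_j\max_{t\in I_j}\,h_j^{k+1}
\left|\frac{d^{k+1-p}}{dt^{k+1-p}}\phi^{[p]}(\bar u(t))\right|.
\]
The right-hand side is the bound of~\cite[Proposition~4.3]{BL}.

\medskip
\noindent\emph{The constant $\gamma$.} For $p=k+1$, the constant used in~\cite{BL} is $c_p$. For $p\leq k$, it is the smaller of
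\[
\frac{1}{p!\,2^p}\sum_{q=0}^{\lfloor(p-1)/2\rfloor}\frac1{4^q}\binom{p-1}{2q}\binom{2q}{q}
\qquad\text{and}\qquad
(1+\Lambda_k)\Big(\frac\pi4\Big)^p\frac{(k+1-p)!}{(k+1)!}.
\]
Both are admissible values of $\gamma$. The first is at least $1/(p!\,2^p)\geq c_p$. The second is quoted from the literature in~\cite{BL}, and we do the same. Jackson's theorem~\cite[Chapter~4]{Ch} states that, for $p\leq k$, every $u\in C^p([-1,1])$ is within $(\pi/2)^p\frac{(k+1-p)!}{(k+1)!}\|u^{(p)}\|_\infty$ of a polynomial of degree at most $k$. Since $\Pi_\infty$ annihilates such polynomials and has norm at most $1+\Lambda_k$, rescaling gives the claim. Jackson's theorem is used nowhere else.

\medskip
\noindent\emph{The remainders.} The bounds $Z_2$ and $Z_\infty$ of~\cite[Propositions~4.8 and~4.10]{BL} are written for a polynomial field of degree $d$. Then $\phi^{[q]}$ has degree at most $q(d-1)+1$, and Taylor's formula yields
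\[
\omega_q(t,\varepsilon)\leq\sum_{\mu=2}^{q(d-1)+1}\frac{\varepsilon^\mu}{\mu!}\,
|D^\mu\phi^{[q]}(\bar u(t))|(\1,\dots,\1).
\]
Insert this into $|\A|\varrho$ and $Z_\infty$, take the maxima term by term, and enlarge $1/\mu!$ to $1/(\mu-1)!$. The results are exactly the bounds $Z_2$ and $Z_\infty$ of~\cite{BL}.

\medskip
Consequently, whenever the radii polynomials of~\cite[Proposition~4.11]{BL} are negative, Theorem~\ref{th:main} applies with the same $\bar u$, $\A$, $r$ and $r_\infty$.

\begin{remark}
The comparison can be strict. The quadratic terms are halved, and for $p=k=3$ the constant $\gamma$ drops from $1/32$ to $c_3=1/96$. For a $C^{p+1}$ field that is not polynomial, one can use
\[
\omega_q(t,\varepsilon)\leq\frac{\varepsilon^2}{2}\max_{|v|\leq\varepsilon\1}|D^2\phi^{[q]}(\bar u(t)+v)|(\1,\1).
\]
\end{remark}

\section{The example of ABC flows}
\label{sec:ABC}

The last example of~\cite{BL} is the ABC flow with $B=C=1$, namely
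\begin{equation}
\label{eq:ABC}
x'=A\sin z+\cos y,\qquad y'=\sin x+A\cos z,\qquad z'=\sin y+\cos x.
\end{equation}
Orbits that are periodic up to the shift $(2\pi,0,0)$ were constructed analytically for $A=1$ in~\cite{XYZ} and for small $A$ in~\cite{MXYZ}. Theorem~7.1 of~\cite{BL} obtains them by computer for $A=0.1,0.2,\dots,1$. Their existence has a short proof for all $A>0$. As in~\cite{XYZ}, we shoot from one symmetry axis to another. We shoot in the opposite direction, through a tetrahedron instead of a prism, and this removes the two comparison lemmas needed there.

\begin{theorem}
\label{th:ABC}
For every $A>0$, there are a solution of~\eqref{eq:ABC} and a number $\tau$ such that $(x,y,z)(t+\tau)=(x,y,z)(t)+(2\pi,0,0)$ for all $t$, and
\[
\frac{2\pi}{1+A}\leq\tau\leq4\int_0^{\pi/2}\frac{ds}{A\cos s+\sin s}.
\]
\end{theorem}

\begin{proof}
With $\eta=-y$ and $\zeta=z-\pi/2$, the system reads
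\[
x'=A\cos\zeta+\cos\eta,\qquad\eta'=A\sin\zeta-\sin x,\qquad\zeta'=\cos x-\sin\eta.
\]
In the tetrahedron $\mathcal D\bydef\{0<\zeta<x,\ \eta>0,\ x+\eta<\pi/2\}$ we have
\begin{gather*}
x'\geq A\cos x+\sin x\geq\min(A,1),\qquad\zeta'>0,\\
(x-\zeta)'=A\cos\zeta+\cos\eta+\sin\eta-\cos x>0,\\
\eta''=-A\cos\zeta\sin\eta-\cos x\cos\eta<0.
\end{gather*}
On its closed face $x+\eta=\pi/2$ we have $(x+\eta)'=A(\cos\zeta+\sin\zeta)>0$.

Let $X=(x,\eta,\zeta)$ start at $(0,b,0)$, with $b\in[0,\pi/2]$. Define
\begin{align*}
U&\bydef\{b:\text{for some }t>0,\ \eta(t)<0\text{ and }x+\eta<\pi/2\text{ on }[0,t]\},\\
V&\bydef\{b:\text{for some }t>0,\ (x+\eta)(t)>\pi/2\text{ and }\eta>0\text{ on }[0,t]\}.
\end{align*}
These sets are disjoint and open in $[0,\pi/2]$. For $b=0$ we have $\eta'(0)=0$ and $\eta''(0)=-1$, so $0\in U$. For $b=\pi/2$ we have $(x+\eta)'(0)=A$, so $\pi/2\in V$. Hence some $b\in(0,\pi/2)$ lies in neither set.

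For this $b$, the orbit enters $\mathcal D$, because $\zeta'(0)>0$ and $(x-\zeta)'(0)>0$. Since $x'\geq\min(A,1)$ in $\mathcal D$, it has a finite first exit time $t_*>0$. Both $\zeta$ and $x-\zeta$ increase until then, so at $t_*$ we have $\eta=0$ or $x+\eta=\pi/2$. Moreover $\eta'(t_*)<\eta'(0)=0$. The first equality alone would therefore put $b$ in $U$, and the second alone would put $b$ in $V$. So both hold: $x(t_*)=\pi/2$ and $\eta(t_*)=0$.

The maps $S_1(x,\eta,\zeta)=(-x,\eta,-\zeta)$ and $S_2(x,\eta,\zeta)=(\pi-x,-\eta,\zeta)$ reverse the flow, and they fix $X(0)$ and $X(t_*)$ respectively. Thus
\[
X(t+2t_*)=S_2X(-t)=S_2S_1X(t)=\big(x(t)+\pi,-\eta(t),-\zeta(t)\big).
\]
Applying this twice gives the required shift with $\tau=4t_*$. The bounds on $\tau$ follow from $A\cos x+\sin x\leq x'\leq1+A$ on $[0,t_*]$.
\end{proof}

\begin{remark}
Theorem~\ref{th:ABC} recovers only the existence part of~\cite[Theorem~7.1]{BL}. It does not give the narrow enclosures of $\tau$ stated there, nor the orbit with shift $4\pi$ of~\cite[Theorem~7.2]{BL}. Those results still rest on the original computations.
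\end{remark}

\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:interp}]
We may assume that $u$ is scalar and work on $[-1,1]$. Returning to $I_j$ then produces a factor $(h_j/2)^\nu$. Let $P$ be the interpolant of $u$. The Chebyshev polynomial $T_k$ takes the values $\pm1$ alternately at the $k+1$ nodes. The polynomial $W\bydef\frac12(T_{k+1}-T_{k-1})$ has the same leading coefficient as $T_k$, and $W(\cos\theta)=-\sin\theta\sin k\theta$. So its zeros are the nodes, and $|W|\leq1$ on $[-1,1]$.

Fix a point $x$ that is not a node, and write $u(x)-P(x)=\alpha W(x)$. It suffices to bound $|\alpha|$. Consider the difference quotient
\[
v(s)\bydef\frac{u(s)-u(x)}{s-x}=\int_0^1u'\big(x+\theta(s-x)\big)\,d\theta.
\]
It is $C^{\nu-1}$, with $\|v^{(\nu-1)}\|_\infty\leq\|u^{(\nu)}\|_\infty/\nu$. The polynomial $Q\bydef P+\alpha W$ agrees with $u$ at $x$ and at the nodes. Hence $v$ agrees at the nodes with
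\[
\frac{Q(s)-Q(x)}{s-x}=\alpha T_k(s)+Q_0(s),\qquad\deg Q_0<k.
\]
We claim that
\[
|\alpha|\leq\|v-Q_1\|_\infty\qquad\text{for every polynomial $Q_1$ of degree less than $k$.}
\]
Otherwise $Q_1-Q_0$, which equals $\alpha T_k-(v-Q_1)$ at the nodes, would change sign $k$ times. Its degree forbids this.

If $\nu=1$, the choice $Q_1=0$ gives $|\alpha|\leq\|u'\|_\infty$. If $\nu\geq2$, let $Q_1$ interpolate $v$ at the $\nu-1$ zeros of the monic polynomial $2^{2-\nu}T_{\nu-1}$, so that $\deg Q_1\leq\nu-2<k$. The usual remainder formula for interpolation gives
\[
|\alpha|\leq\frac{2^{2-\nu}}{(\nu-1)!}\|v^{(\nu-1)}\|_\infty\leq\frac{2^{2-\nu}}{\nu!}\|u^{(\nu)}\|_\infty.
\]
In both cases $|\alpha|\leq2^\nu c_\nu\|u^{(\nu)}\|_\infty$, which proves~\eqref{eq:interp}.
\end{proof}

\end{document}
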